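\documentclass{ws-mpla}

\begin{document}

\markboth{}{Unitarity bounds on lepton flavor violating decays of vector mesons}

\catchline{}{}{}{}{}

\title{UNITARITY BOUNDS ON LEPTON FLAVOR VIOLATING DECAYS OF VECTOR MESONS
IN UNPARTICLE PHYSICS AND GENERAL HIDDEN SECTORS}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
We determine how large the decays $V\to e\mu$ of vector mesons can be, given the limit on
$\mu-e$ conversion, when they are mediated by a hidden sector with universal vector couplings
to quarks. For unparticles we derive a bound which holds for any number of operators, any
dimensions $d_{\mathcal U}\ge3$, any mass gaps and any contact terms. It gives
BR$(\Upsilon\to e\mu)<6.7\times10^{-19}$ at $\Lambda_{\mathcal U}=10$~TeV, where values up to
$2.4\times10^{-4}$ had been proposed. For one operator with an arbitrary positive spectral
density we obtain a sum rule, by which the largest branching ratio is proportional to the
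square root of the conversion rate. The maxima are $9.2\times10^{-12}$, $4.3\times10^{-11}$,
$3.7\times10^{-7}$ and $2.3\times10^{-5}$ for $\omega$, $\phi$, $J/\Psi$ and $\Upsilon$, and
a vector boson degenerate with the meson attains them. Thus an unparticle continuum cannot make
these decays observable, whereas a narrow hidden state can.
\end{abstract}

\ccode{PACS Nos.: 13.20.-v, 12.60.-i, 11.55.Hx}

\section{Introduction}\label{intro}

Lepton Flavor Violation (LFV) among charged leptons is one of the cleanest signals of physics
beyond the Standard Model (SM), because the rates induced by neutrino masses are far too small
to be seen. Most extensions of the SM generate it through heavy particles, but a light and
weakly coupled sector can do so as well. An example is the scale invariant sector of
Georgi,\cite{Georgi1,Georgi2} whose excitations, the unparticles, have a continuous mass
spectrum. Their exchange has been studied in $\mu\to3e$,\cite{Aliev,Choudhury} in
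$\mu\to e\gamma$ and $\mu-e$ conversion,\cite{Ding} and in neutral meson decays.\cite{Lu}

Vector mesons test LFV at a larger momentum transfer than muon processes do. The SND, BESIII and
Belle Collaborations find BR$(\phi\to e\mu)<2\times10^{-6}$,\cite{SND}
BR$(J/\Psi\to e\mu)<4.5\times10^{-9}$,\cite{BESIII} and
BR$(\Upsilon\to e\mu)<3.9\times10^{-7}$,\cite{Belle} where $\Upsilon$ means $\Upsilon(1S)$.
Indirect limits have been deduced from $\mu\to3e$ in Ref.~\refcite{NPZ} and from $\mu-e$
conversion in Refs.~\refcite{Gutsche1} and \refcite{Gutsche2}, with constant meson couplings.
Effective field theory has been applied to the decays themselves,\cite{Hazard} to dilepton tails
at the LHC,\cite{Angelescu} and most systematically by Calibbi {\it et al.},\cite{Calibbi} who
conclude that quarkonium decays to $e\mu$ cannot be detected if the new particles are heavy.

These limits do not cover light mediators, for which the amplitude may change greatly between
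$q^2=-m_\mu^2$ and $q^2=m_V^2$. Sun {\it et al.}\cite{Sun} made use of this freedom. For a vector
unparticle of dimension $d_{\mathcal U}$ they found that the ratio of BR$(V\to e\mu)$ to the
conversion rate scales as $(m_V/m_\mu)^{4(d_{\mathcal U}-2)}$, which allows
BR$(\Upsilon\to e\mu)=2.4\times10^{-4}$ at $d_{\mathcal U}=4$. It is known that contact terms
generically dominate over unparticle exchange at such dimensions,\cite{GIR,Contino} but this
gives no bound when the contact terms are tuned, or when the spectrum is not a power law.

In this paper, we give bounds which cover each of these situations. The first,
Eq.~(\ref{ResI}), applies to unparticles with arbitrary contact terms. The second,
Eq.~(\ref{ResII}), shows that for one operator without cancellations the ratio above does not
depend on $d_{\mathcal U}$. The third, Eq.~(\ref{ResIII}), applies to one operator with an
arbitrary spectrum and is optimal. Our main tool is the unitarity inequality between a propagator
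and its vertex function, which goes back to Lehmann, Symanzik and Zimmermann.\cite{LSZ}
Unitarity has been used to constrain other unparticle processes,\cite{Greiner,Delgado} and
spectral positivity to fix the signs of operators induced by heavy hidden sectors.\cite{Ahmed}
To our knowledge the three bounds are new. They are derived in Section~\ref{sec:2} and evaluated
in Section~\ref{sec:3}. Section~\ref{sec:4} contains our conclusions.

\section{Formalism}\label{sec:2}

In Georgi's scheme a Banks--Zaks sector\cite{BZ} talks to the SM through heavy messengers and
becomes conformal below a scale $\Lambda_{\mathcal U}$, which we abbreviate as $\Lambda$.
We consider its couplings to vector currents,
\begin{eqnarray}
{\cal L}&=&J_{q\,\mu}O_q^\mu+J_{\ell\,\mu}O_\ell^\mu,\nonumber\\
J_q^\mu&=&\sum_q\bar q\gamma^\mu q,\qquad
J_\ell^\mu=\bar e\gamma^\mu(a_LP_L+a_RP_R)\mu+{\rm h.c.},
\label{Lag}
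\end{eqnarray}
where $|a_L|^2+|a_R|^2=1$. The Hermitian hidden operators $O_q$ and $O_\ell$ include the
coupling constants. The quark couplings are universal, as in Ref.~\refcite{Sun}, whose model is
$O_q=\lambda^{VV}_{qq}\Lambda^{1-d_{\mathcal U}}O_{\mathcal U}$,
$O_\ell=\sqrt2\lambda^{VV}_{e\mu}\Lambda^{1-d_{\mathcal U}}O_{\mathcal U}$ and $a_L=a_R$.
Dipole and scalar operators are not included. Throughout we work at leading order in $\alpha$,
treat the meson as an isolated Breit--Wigner resonance, neglect lepton masses in phase space,
and evaluate the conversion amplitude at $q^2=-m_\mu^2$.

With $s=p^2$ and $a,b\in\{q,\ell\}$, the propagators are
\begin{equation}
i\int d^4x\,e^{ip\cdot x}\langle0|T[O_a^\mu(x)O_b^\nu(0)]|0\rangle
=\Big(-g^{\mu\nu}+\frac{p^\mu p^\nu}{s}\Big)F_{ab}(s)+\frac{p^\mu p^\nu}{s}F^{(0)}_{ab}(s).
\end{equation}
Contact interactions between the currents are included in $F_{ab}$. The longitudinal part will
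not contribute, since $J_q$ is conserved. The spectral densities
$\rho_{ab}(t)={\rm Im}\,F_{ab}(t+i0)$ form a real, symmetric and positive semidefinite matrix, so
\begin{equation}
\rho_{q\ell}^2\le\rho_{qq}\,\rho_{\ell\ell}.
\label{CS}
\end{equation}
We write $F=F_{q\ell}$ and $\rho=\rho_{q\ell}$. The conversion amplitude is proportional to the
real number $F_0=F(-m_\mu^2)$.

The meson is described by
\begin{equation}
\langle0|J_q^\mu|V\rangle=f_Vm_V\varepsilon^\mu,\qquad
\Delta_V(s)=\frac{1}{m_V^2-s-im_V\Gamma_V}.
\end{equation}
Since $F$ may vary rapidly, we do not evaluate it on the mass shell. A meson, once produced,
propagates with $\Delta_V$, annihilates through $J_q$, and reaches the lepton current through the
full function $F$, which contains any mixing of $V$ with hidden states. We count the pairs in the
window $W_V=\{s:|s-m_V^2|\le m_V^2/10\}$. Summed over both charge states, the branching ratio is
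\begin{equation}
{\rm BR}(V\to e\mu)=\frac1\pi\int_{W_V}ds\,|\Delta_V|^2f_V^2m_V^2\,\frac{s}{12\pi}\,|F(s)|^2
=C_V\|F\|^2,
\label{BR}
\end{equation}
where
\begin{equation}
C_V=\frac{f_V^2m_V^3}{12\pi\Gamma_V},\qquad
\|F\|^2=\frac{m_V\Gamma_V}{\pi}\int_{W_V}ds\,\frac{s}{m_V^2}\,|\Delta_V|^2|F|^2 .
\end{equation}
The fraction of the line inside the window is
$w_V=\|1\|^2=(2/\pi)\arctan(m_V/10\Gamma_V)<1$. For constant $F$, Eq.~(\ref{BR}) is $w_V$ times
the usual contact result
\begin{equation}
B^0_V=C_VF_0^2 .
\end{equation}

We next state the unitarity condition. The density $\rho_{aa}$ is a sum of squared matrix
elements over intermediate states. The operator $O_a$ creates an $e\mu$ pair with amplitude
$F_{\ell a}\langle e\mu|J_\ell|0\rangle$, and a hadronic state $h$ with amplitude
$F_{qa}\langle h|J_q|0\rangle$. Dropping all other states gives
\begin{equation}
\rho_{aa}\ge X_q|F_{qa}|^2+X_\ell|F_{\ell a}|^2,
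\label{Unit}
\end{equation}
where $X_q$ and $X_\ell$ are the SM spectral densities of the two currents:
\begin{equation}
X_\ell=\frac{s}{12\pi},\qquad
X_q\ge\left\{
\begin{array}{ll}
f_V^2m_V^3\Gamma_V|\Delta_V|^2, & \quad s\in W_V,\\[2pt]
16\,s/(12\pi), & \quad s\ge1~{\rm TeV}^2 .
\end{array}\right.
\label{X}
\end{equation}
Six massless quarks give 18 in the last line. The value 16 leaves room for top mass and QCD
corrections.

We study two classes of hidden sectors.

\medskip\noindent
{\it Class A: unparticles with arbitrary contact terms.} Here $\Lambda\ge1$~TeV, and for
$t\le\Lambda^2$
\begin{equation}
\rho_{ab}(t)=\sum_ic_{ai}c_{bi}\,(t-\mu_i^2)^{d_i-2}\,\theta(t-\mu_i^2),\qquad d_i\ge3 .
\label{ClassA}
\end{equation}
The sum runs over any number of primary vector operators, with real couplings $c_{ai}$ of either
sign. The condition $d_i\ge3$ is the conformal unitarity bound,\cite{Mack,GIR} and the gaps
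$\mu_i\ge0$ are introduced as in Ref.~\refcite{Fox}. As usual in unparticle physics, SM loop
insertions are neglected below $\Lambda$. For $t\ge\Lambda^2$ the spectrum is arbitrary, and we
require only Eq.~(\ref{Unit}). Cancellations in $F_0$ are allowed.

\medskip\noindent
{\it Class B: one operator with an arbitrary spectrum.} Here $O_q=\lambda_qO$ and
$O_\ell=\lambda_\ell O$, with $\lambda_q,\lambda_\ell>0$ after a choice of signs, and the full
propagator of $O$ has a K\"all\'en--Lehmann representation with no negative contact term:
\begin{equation}
F(s)=c+\frac1\pi\int_0^\infty\frac{\rho(t)\,dt}{t-s},\qquad c\ge0,\quad\rho\ge0 .
\label{ClassB}
\end{equation}
This describes, for instance, one messenger boson of any mass coupled to any hidden matter.
The density may contain poles, thresholds and continua anywhere.
\medskip

We begin with class A. Since $|F_{aa}|\ge\rho_{aa}$, Eq.~(\ref{Unit}) gives
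$\rho_{aa}\ge X_a\rho_{aa}^2$, that is, $\rho_{aa}\le1/X_a$. It also gives
$X_\ell|F|^2\le\rho_{qq}$. Therefore
\begin{equation}
\sqrt{\rho_{qq}\rho_{\ell\ell}},\ \ |F|\ \le\ \frac{1}{\sqrt{X_qX_\ell}}\le\frac{3\pi}{t}
\qquad(t\ge\Lambda^2).
\label{High}
\end{equation}
Below $\Lambda^2$, each term of $\rho_{aa}(t)/t$ has the form
$c_{ai}^2(1-\mu_i^2/t)(t-\mu_i^2)^{d_i-3}$ above its threshold. It is nondecreasing because
$d_i\ge3$. Hence $\rho_{aa}(t)\le\rho_{aa}(\Lambda^2)\,t/\Lambda^2$, and Eq.~(\ref{CS}) carries
the bound~(\ref{High}) down to all lower energies:
\begin{equation}
|\rho(t)|\le\frac{3\pi t}{\Lambda^4}\qquad(t\le\Lambda^2).
\label{Low}
\end{equation}
Like any two-point function, $F$ is analytic in the cut plane and polynomially bounded.
A growing subtraction polynomial would contradict Eq.~(\ref{High}). We can thus subtract once,
at the point measured in conversion:
\begin{equation}
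F(s)=F_0+(s+m_\mu^2)H(s),\qquad
H(s)=\frac1\pi\int_0^\infty\frac{\eta(t)\,dt}{t-s},\qquad
\eta(t)=\frac{\rho(t)}{t+m_\mu^2}.
\label{Disp}
\end{equation}
All contact terms, with or without derivatives, are contained in $F_0$ and in the part of the
integral above $\Lambda^2$.

To estimate $H$ on the resonance, suppose that
\begin{equation}
|\eta(t)|\le K\min(1,\Lambda^4/t^2).
\label{Keta}
\end{equation}
No smoothness is assumed, so a threshold may lie on the resonance. Let
$z=m_V^2+im_V\Gamma_V$, and let $\langle\cdot\rangle$ be the average over the whole real axis
with the weight $m_V\Gamma_V|\Delta_V|^2/\pi$. This weight is the Poisson kernel at $z$.
As $\eta$ is square integrable, $H$ belongs to the Hardy class of the upper half plane, and
the Poisson formula\cite{Duren} gives $\langle H\rangle=H(z)$ and
$\langle(H-H(z))^2\rangle=0$. The real part of the second identity says that ${\rm Re}\,H$ and
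${\rm Im}\,H=\eta$ have the same variance. So
\begin{equation}
\langle|H|^2\rangle=|H(z)|^2+2\big(\langle\eta^2\rangle-\langle\eta\rangle^2\big)
\le|H(z)|^2+2K^2 .
\label{Var}
\end{equation}
The first term is bounded by direct integration:
\begin{eqnarray}
|H(z)|&\le&\frac K\pi\Big[{\rm arsinh}\frac{m_V}{\Gamma_V}
+{\rm arsinh}\frac{\Lambda^2-m_V^2}{m_V\Gamma_V}
+\int_{\Lambda^2}^\infty\frac{\Lambda^4\,dt}{t^2(t-m_V^2)}\Big]\nonumber\\
&\le&KA,\qquad A=\frac1\pi\Big(2\ln\frac{2\Lambda}{\Gamma_V}+1\Big).
\end{eqnarray}
For the four mesons considered below, $A>8$, and so
\begin{equation}
\sqrt{A^2+2}\le A+\frac1A\le L_V,\qquad
L_V\equiv\frac2\pi\ln\frac{2\Lambda}{\Gamma_V}+\frac12 .
\end{equation}
In the window we have $(s+m_\mu^2)\sqrt s/m_V\le1.1^{3/2}(m_V^2+m_\mu^2)$. We conclude that
Eq.~(\ref{Keta}) implies
\begin{equation}
\|(s+m_\mu^2)H\|\le1.16\,(m_V^2+m_\mu^2)\,KL_V .
\label{Lemma}
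\end{equation}

By Eqs.~(\ref{High}) and (\ref{Low}), we may take $K=3\pi/\Lambda^4$. The triangle inequality in
Eq.~(\ref{Disp}) then gives our first result. For every sector in class A,
\begin{equation}
{\rm BR}(V\to e\mu)\le C_V\left[\,|F_0|+11\,L_V\,\frac{m_V^2+m_\mu^2}{\Lambda^4}\right]^2 .
\label{ResI}
\end{equation}
The dimensions, gaps and couplings have all dropped out. The power $m_V^2/\Lambda^4$ cannot be
improved: two vector bosons of mass of order $\Lambda$, with couplings of order one chosen to
cancel in $F_0$, produce a term of that order.

One neglected loop insertion is resonantly enhanced, namely the self-energy
$f_V^2m_V^2F_{qq}$ of the meson. Its constant part is absorbed in the measured mass.
Applying Eq.~(\ref{Lemma}) to $F_{qq}$, with $K=3\pi/(4\Lambda^4)$, shows that the remainder has
norm below $10^{-3}m_V\Gamma_V$ for the mesons considered. It does not affect Eq.~(\ref{ResI}) at
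the accuracy we quote.

If the sector belongs to both classes, conversion itself limits the density. In this case $\eta$
is nonnegative, and it is nondecreasing up to $\Lambda^2$. Equation~(\ref{ClassB}) gives
\begin{equation}
F_0\ge\frac1\pi\int_0^\infty\eta(t')\,dt'\ge\frac{\Lambda^2}{2\pi}\,\eta(t)
\qquad(t\le\Lambda^2/2).
\end{equation}
Split the integral for $H$ at $t=\Lambda^2/2$. The lower part satisfies Eq.~(\ref{Keta}) with
$K=2\pi F_0/\Lambda^2$. The upper part is bounded in the window by
$F_0/(\Lambda^2/2-1.1m_V^2)<K/3$. Since $1.16\times2\pi(L_V+1/3)<8L_V$, we obtain the second
result,
\begin{equation}
\left|\sqrt{\frac{{\rm BR}(V\to e\mu)}{B_V^0}}-\sqrt{w_V}\,\right|
\le8L_V\,\frac{m_V^2+m_\mu^2}{\Lambda^2}.
\label{ResII}
\end{equation}

The scaling found in Ref.~\refcite{Sun} can be located in these formulas. With Georgi's
normalization constant $A_{d_{\mathcal U}}$, noninteger $d_{\mathcal U}$ and $|s|<\Lambda^2$,
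\begin{equation}
\frac{A_{d_{\mathcal U}}}{2\pi}\int_0^{\Lambda^2}\frac{t^{d_{\mathcal U}-2}dt}{t-s}
=-\frac{A_{d_{\mathcal U}}(-s)^{d_{\mathcal U}-2}}{2\sin(d_{\mathcal U}\pi)}
+\frac{A_{d_{\mathcal U}}}{2\pi}\sum_{k\ge0}
\frac{\Lambda^{2(d_{\mathcal U}-2-k)}s^k}{d_{\mathcal U}-2-k}.
\end{equation}
Reference~\refcite{Sun} keeps the first term alone. This requires contact terms which cancel the
series, so the model lies outside class B. Any unitary completion of it lies in class A and
obeys Eq.~(\ref{ResI}).

We now turn to class B, where nothing is known about the shape of $\rho$ and the mixing with the
meson must be kept to all orders. Write $F=\lambda_q\lambda_\ell G$, where $G$ is the propagator
of $O$. Equation~(\ref{Unit}) becomes
\begin{equation}
{\rm Im}\,G\ge|G|^2(\lambda_q^2X_q+\lambda_\ell^2X_\ell)
\ge2\lambda_q\lambda_\ell|G|^2\sqrt{X_qX_\ell}.
\label{AMGM}
\end{equation}
After multiplication by $\lambda_q\lambda_\ell$, the separate couplings disappear:
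\begin{equation}
|F(s)|^2\le\frac{\rho(s)}{2\sqrt{X_q(s)X_\ell(s)}}.
\label{Key}
\end{equation}
The left side is quadratic in the LFV amplitude and the right side is linear. Inserting
Eqs.~(\ref{Key}) and (\ref{X}) into Eq.~(\ref{BR}), we find
\begin{equation}
{\rm BR}(V\to e\mu)\le\frac{\sqrt{C_V}}{2}\int_{W_V}\frac{ds}{\pi}\,\eta(s)\,
\Big[(s+m_\mu^2)\frac{\sqrt s}{m_V}|\Delta_V(s)|\Big].
\label{Line}
\end{equation}
Restoring the muon mass in the phase space would multiply this integrand by a factor smaller
than one. Put $u=|s/m_V^2-1|\le1/10$ and $g=\Gamma_V/m_V$. Then
$(1+u)^{3/2}\le1+2u\le\sqrt{g^{-2}+4}\,\sqrt{g^2+u^2}$, where the last step is the Cauchy--Schwarz
inequality. Hence the square bracket in Eq.~(\ref{Line}) is at most $2\kappa_V$, with
\begin{equation}
\kappa_V=\frac{m_V^2+m_\mu^2}{2m_V\Gamma_V}\sqrt{1+\frac{4\Gamma_V^2}{m_V^2}} .
\end{equation}
The windows of $\omega$, $\phi$, $J/\Psi$ and $\Upsilon$ do not overlap, and the integral of
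$\eta/\pi$ over all $s$ is at most $F_0$. Summing over the mesons gives the third result. For
every sector in class B,
\begin{equation}
\sum_V\frac{{\rm BR}(V\to e\mu)}{B_V^{\max}}\le1,\qquad
B_V^{\max}=\kappa_V\sqrt{B_V^0}\simeq\frac{m_V}{2\Gamma_V}\sqrt{B_V^0}.
\label{ResIII}
\end{equation}
In particular each branching ratio is at most $B_V^{\max}$, which is proportional to the square
root of the conversion rate.

Finally, we show that $B_V^{\max}$ is attained. Let $O$ be a single vector boson of mass $m_V$,
which mixes with the meson in the manner familiar for leptophobic gauge bosons.\cite{Carone}
Define
\begin{equation}
\delta=\lambda_qf_Vm_V,\qquad b=m_V\Gamma_V,\qquad x=\frac{\lambda_\ell^2m_V^2}{12\pi},\qquad
a=x+\epsilon\,\frac{\delta^2}{b}.
\end{equation}
Here $\epsilon\ll1$ is the ratio of the nonresonant part of $X_q$ to its value at the peak, so
that $a/m_V$ is the width of the boson before mixing. Near the resonance
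$G^{-1}=m_V^2-s-ia-\delta^2\Delta_V$. With $\sigma=s-m_V^2$, Eq.~(\ref{BR}) gives
\begin{equation}
{\rm BR}(V\to e\mu)=\frac1\pi\int\frac{\delta^2x\,d\sigma}{|(\sigma+ia)(\sigma+ib)-\delta^2|^2}
=\frac{\delta^2x}{(a+b)(ab+\delta^2)} .
\end{equation}
We have frozen $a$ and $x$ at $s=m_V^2$ and extended the integral to the whole axis, which is
accurate because the integrand will have a width of order $a\ll b$. For this boson
$F_0=\lambda_q\lambda_\ell/(m_V^2+m_\mu^2)$, so that $B_V^{\max}=\delta\sqrt{x/b}/(2b)$ up to terms
of relative order $\Gamma_V^2/m_V^2$. Conversion fixes the product $\lambda_q\lambda_\ell$. We are
free to choose the ratio so that $\delta^2=ab$, which means $x=(1-\epsilon)a$. Then
\begin{equation}
\frac{{\rm BR}(V\to e\mu)}{B_V^{\max}}=\frac{\sqrt{1-\epsilon}}{1+a/b},\qquad
\frac ab=\frac{2B_V^{\max}}{\sqrt{1-\epsilon}} .
\label{Sat}
\end{equation}
Both $\epsilon$ and $a/b$ are small, so Eq.~(\ref{ResIII}) is optimal.

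The hypotheses of both classes cannot be dropped together. If we add to this example a heavy
boson whose couplings have the opposite product, $F_0$ can be set to zero while the resonant
signal remains. For a sector with both an arbitrary spectrum and arbitrary cancellations,
conversion alone gives no bound.

\section{Numerical Analysis}\label{sec:3}

We first extract $F_0$ from the conversion limit. Specializing the formula of Kitano, Koike and
Okada\cite{KKO} to Eq.~(\ref{Lag}) gives
\begin{equation}
{\rm CR}(\mu-e)=\frac{36\,m_\mu^5\,(V^{(p)}+V^{(n)})^2}{\Gamma_{capt}}\,F_0^2 ,
\label{CR}
\end{equation}
where $V^{(p,n)}$ are the nuclear overlap integrals in units of $m_\mu^{5/2}$. For gold we take
$V^{(p)}=0.0859$ and $V^{(n)}=0.108$, the smaller of the two sets in Ref.~\refcite{KKO}, and
$\Gamma_{capt}=8.60\times10^{-18}$~GeV. The SINDRUM II limit\cite{SINDRUM}
${\rm CR}(\mu-e,Au)<7\times10^{-13}$ then means
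\begin{equation}
|F_0|<5.82\times10^{-13}~{\rm GeV}^{-2}.
\label{F0}
\end{equation}
The meson parameters are\cite{Sun,Calibbi}
\begin{eqnarray}
&&m_\omega=782~{\rm MeV},\quad f_\omega=\sqrt2\times195~{\rm MeV},\quad
\Gamma_\omega=8.49~{\rm MeV},\nonumber\\
&&m_\phi=1.019~{\rm GeV},\quad f_\phi=231~{\rm MeV},\quad\Gamma_\phi=4.2~{\rm MeV},\nonumber\\
&&m_{J/\Psi}=3.097~{\rm GeV},\quad f_{J/\Psi}=410.4~{\rm MeV},\quad
\Gamma_{J/\Psi}=92.6~{\rm keV},\nonumber\\
&&m_\Upsilon=9.460~{\rm GeV},\quad f_\Upsilon=677.2~{\rm MeV},\quad
\Gamma_\Upsilon=54.02~{\rm keV}.
\end{eqnarray}
The factor $\sqrt2$ appears because both $u$ and $d$ contribute to $J_q$. The $\rho$ meson does
not couple to this isoscalar current in the isospin limit, and we leave it out. At
$\Lambda=1$~TeV the logarithms are $L_V=8.4$, $8.8$, $11.3$ and $11.6$ in the order above, and
each increases by $1.47$ at 10~TeV. The resulting limits are collected in Tab.~\ref{tab1}.

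\begin{table}[h]
\tbl{Upper limits on BR$(V\to e\mu)$ from ${\rm CR}(\mu-e,Au)<7\times10^{-13}$, rounded upward.}
{\begin{tabular}{@{}cccccc@{}} \toprule
$V$ & $C_V$ (GeV$^4$) & A, $\Lambda=1$ TeV & A, $\Lambda=10$ TeV & A and B & B\\
 & & Eq.~(\ref{ResI}) & Eq.~(\ref{ResI}) & Eq.~(\ref{ResII}) & Eq.~(\ref{ResIII})\\
\colrule
$\omega$ & $0.114$ & $3.9\times10^{-22}$ & $4.0\times10^{-26}$ & $3.9\times10^{-26}$ & $9.2\times10^{-12}$\\
$\phi$ & $0.357$ & $3.8\times10^{-21}$ & $1.3\times10^{-25}$ & $1.3\times10^{-25}$ & $4.3\times10^{-11}$\\
$J/\Psi$ & $1.43\times10^{3}$ & $2.1\times10^{-15}$ & $7.4\times10^{-22}$ & $4.9\times10^{-22}$ & $3.7\times10^{-7}$\\
$\Upsilon$ & $1.91\times10^{5}$ & $2.5\times10^{-11}$ & $6.7\times10^{-19}$ & $6.6\times10^{-20}$ & $2.3\times10^{-5}$\\
\botrule
\end{tabular}\label{tab1}}
\end{table}

For unparticles, every limit is at least four orders of magnitude below the corresponding direct
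search, even at $\Lambda=1$~TeV with the contact terms tuned at will. In the absence of
cancellations the right side of Eq.~(\ref{ResII}) is below $0.0084$. The ratio
\begin{equation}
R(V)=\frac{{\rm BR}(V\to e\mu)}{{\rm CR}(\mu-e)}
\end{equation}
therefore equals its contact value to within $2\%$ for all $d_{\mathcal U}\ge3$, all gaps and all
$\Lambda\ge1$~TeV. The large rates of Ref.~\refcite{Sun} arise from couplings which violate
unitarity. A branching ratio of $2.4\times10^{-4}$ needs
$|F(m_\Upsilon^2)|\simeq3.5\times10^{-5}~{\rm GeV}^{-2}$. If $F$ grows as $s^2$, it then exceeds
the bound $1/\sqrt{X_qX_\ell}$ already at $\sqrt s\simeq36$~GeV.

For a general spectrum the situation depends on the meson. The limit on $\phi\to e\mu$ is more
than four orders of magnitude stronger than the direct one, and by Eq.~(\ref{Sat}) it cannot be
improved appreciably from conversion alone. Estimating the nonresonant part of $X_q$ with free
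quarks gives $\epsilon\sim10^{-2}$ for $\omega$ and $\phi$, and $\epsilon\simeq4\times10^{-4}$
for the quarkonia. For $J/\Psi$ and $\Upsilon$, on the other hand, $B_V^{\max}$ exceeds the direct
limits by factors of about 80 and 60. The BESIII and Belle searches thus exclude couplings which
conversion allows.

The couplings which attain the maximum are small. They are
$(\lambda_q,\lambda_\ell)\simeq(1.9\times10^{-7},\,2.9\times10^{-5})$ for $J/\Psi$ and
$(5.3\times10^{-7},\,9.8\times10^{-5})$ for $\Upsilon$. In both cases
$\lambda_\ell^2/m_V^2\simeq10^{-10}~{\rm GeV}^{-2}$, well below the muonium--antimuonium limit
$3\times10^{-3}G_F=3.5\times10^{-8}~{\rm GeV}^{-2}$.\cite{Willmann} Without flavor diagonal lepton
couplings, $\mu\to3e$ and $\mu\to e\gamma$ arise only through loops. We estimate their branching
ratios to be below $(F_0/G_F)^2\simeq2.5\times10^{-15}$. The price is a close coincidence of
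masses. According to Eq.~(\ref{Line}), pairs whose mass is more than $\delta m$ away from $m_V$
contribute at most about $(m_V/4\delta m)\sqrt{B_V^0}$, so a signal at the present sensitivity
must come from within a few MeV of the peak. We offer the example as a proof of optimality, and
have not constructed an ultraviolet completion for it.

Earlier limits are compared with ours in Tab.~\ref{tab2}.

\begin{table}[h]
\tbl{Upper limits on BR$(V\to e\mu)$ from experiment, from the literature, and from
Eq.~(\ref{ResI}) at $\Lambda=10$~TeV.}
{\begin{tabular}{@{}ccccc@{}} \toprule
 & $\omega$ & $\phi$ & $J/\Psi$ & $\Upsilon$\\
\colrule
Exp & $-$ & $2\times10^{-6}$ & $4.5\times10^{-9}$ & $3.9\times10^{-7}$\\
Ref.~\refcite{NPZ} & $-$ & $4\times10^{-17}$ & $4\times10^{-13}$ & $2\times10^{-9}$\\
Ref.~\refcite{Gutsche2} & $6.2\times10^{-27}$ & $1.3\times10^{-21}$ & $3.5\times10^{-13}$ & $3.9\times10^{-6}$\\
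Ref.~\refcite{Sun}, $d_{\mathcal U}=3$ & $4.6\times10^{-23}$ & $8.4\times10^{-22}$ & $2.8\times10^{-16}$ & $3.8\times10^{-12}$\\
Ref.~\refcite{Sun}, $d_{\mathcal U}=4$ & $1.3\times10^{-19}$ & $7.2\times10^{-18}$ & $2.1\times10^{-10}$ & $2.4\times10^{-4}$\\
This work, all $d_{\mathcal U}\ge3$ & $4.0\times10^{-26}$ & $1.3\times10^{-25}$ & $7.4\times10^{-22}$ & $6.7\times10^{-19}$\\
\botrule
\end{tabular}\label{tab2}}
\end{table}

Reference~\refcite{Sun} uses the same quark couplings and the same benchmark scale. For
$\Upsilon$ we improve on it by more than six orders of magnitude at $d_{\mathcal U}=3$ and more
than fourteen at $d_{\mathcal U}=4$. The gain does not come from our inputs, since its numbers
scaled to $d_{\mathcal U}=2$ give $6\times10^{-20}$, close to our $B^0_\Upsilon$.
References~\refcite{NPZ} and \refcite{Gutsche2} rest on different hypotheses: they do not assume
universal quark couplings, but they exclude form factors and cancellations. The smaller $\omega$
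entry of Ref.~\refcite{Gutsche2} relies on those exclusions and on a large $\omega NN$ coupling.
The contact value $B_V^0$ is itself a standard result of effective field theory.
Equations~(\ref{ResI}) and (\ref{ResII}) extend it, with an explicit error, to sectors which have
no gap at all, and Eq.~(\ref{ResIII}) gives the full extent to which it can fail in class B.

The derivation is not tied to universal couplings. For $J_q^\mu=\sum_qx_q\bar q\gamma^\mu q$, one
uses the decay constant of this current, replaces 16 in Eq.~(\ref{X}) by about $3\sum_qx_q^2$, and
replaces $3(V^{(p)}+V^{(n)})$ in Eq.~(\ref{CR}) by $(2x_u+x_d)V^{(p)}+(x_u+2x_d)V^{(n)}$. If this
last combination vanishes, $F_0$ must be limited through loops as in Ref.~\refcite{Calibbi}, and
the numbers in Tab.~\ref{tab1} do not apply.

In the future, Mu2e expects to reach ${\rm CR}(\mu-e,Al)<8.4\times10^{-17}$.\cite{Mu2e} With
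$V^{(p)}+V^{(n)}=0.0328$ and $\Gamma_{capt}=4.64\times10^{-19}$~GeV,\cite{KKO} this corresponds to
$|F_0|<8.8\times10^{-15}~{\rm GeV}^{-2}$. Because of the square root in Eq.~(\ref{ResIII}), the
maxima would fall only to $5.6\times10^{-9}$ for $J/\Psi$ and $3.4\times10^{-7}$ for $\Upsilon$,
which are close to the present direct limits.

\section{Conclusions\label{sec:4}}

We have used unitarity and analyticity to relate $V\to e\mu$ to $\mu-e$ conversion for hidden
sectors with universal vector couplings to quarks. In unparticle physics the condition
$d_{\mathcal U}\ge3$ suppresses the spectral density at low energies, and the branching ratios
obey a bound independent of the dimensions, gaps and contact terms. It gives
BR$(\Upsilon\to e\mu)<2.5\times10^{-11}$ for $\Lambda_{\mathcal U}\ge1$~TeV and
$6.7\times10^{-19}$ for $\Lambda_{\mathcal U}\ge10$~TeV. For one operator with an arbitrary
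positive spectrum, the largest branching ratio is $(m_V/2\Gamma_V)\sqrt{B^0_V}$ to good accuracy,
and a boson degenerate with the meson attains it. The decays of $\omega$ and $\phi$ stay far below
present sensitivities in both classes. Improved searches for $J/\Psi\to e\mu$ and
$\Upsilon\to e\mu$ cannot find an unparticle continuum, but they will test narrow hidden states
that even a null result from Mu2e would leave open.

\end{document}
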